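\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{{\underline{\mathbb Z}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\tH}{\widetilde H}
\newcommand{\cv}{\circledast}
\newcommand{\HH}{\mathbf{H3}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PBr}{PBr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\newtheorem{atheorem}{Theorem}
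\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear ranges and degree-wise coherence]{Linear ranges and degree-wise coherence in representation stability with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller--Patzt--Petersen proved representation stability with polynomial coefficients for the kernel of a stability short exact sequence whose quotient is degree-wise coherent. Their range is exponential in the homological degree $i$, already for pure braid groups. We prove linear ranges when the quotients are symmetric groups, wreath products or, rationally, finite general linear or symplectic groups. For an arbitrary coherent quotient, we reduce the number of uses of coherence from $i$ to about $\log_2 i$. We also show that coherence cannot be omitted: for the quotients $\GL_n(\Z)$ and $\Sp_{2n}(\Z)$, stability can fail for $H_2$, both integrally and in every positive characteristic.
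\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Representation stability with polynomial coefficients}

Pure braid groups, congruence subgroups and Torelli groups are kernels in families of extensions
\[1\longrightarrow N_n\longrightarrow G_n\longrightarrow Q_n\longrightarrow 1.\]
When such a family is compatible with a braided block sum, it is called a \emph{stability short exact sequence} and written $1\to\cN\to\cG\to\cQ\to1$. For a coefficient system $A$ on $\cG$, the groups $H_i(N_n;A_n)$ form a module $H_i(\cN;A)$ over a category $U\cQ$. If $Q_n$ is the symmetric group $\fS_n$, this is the category $\FI$ of Church--Ellenberg--Farb \cite{CEF}. Representation stability is the assertion that $H_i(\cN;A)$ has generators and relations in bounded degree.

The following general criterion involves two hypotheses. The first, $\HH(k,a)$, is a linear connectivity estimate going back to Randal-Williams--Wahl \cite{RWW}. The second, \emph{degree-wise coherence}, asks that modules presented in finite degree be closed under kernels. Definitions are in Section~\ref{sec:prelim}.

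\begin{theorem}[{Miller--Patzt--Petersen \cite[Theorem A]{MPP}}]\label{thm:MPP}
If $\cG$ and $\cQ$ satisfy $\HH$, the category $U\cQ$ is degree-wise coherent, and $A$ is polynomial, then each $H_i(\cN;A)$ is presented in finite degree.
\end{theorem}

The proof obtains a bound for $H_i$ by applying coherence to the bounds for the lower homology groups. This gives a range of order $2^i$ when $Q_n=\fS_n$, and \cite[Section 4.1]{MPP} suggests that a quadratic range should be attainable for pure braid groups. We address two questions: how large the range really is, and whether coherence is needed.

\subsection{Stable ranges}

Let $\varphi(m)$ be the least integer $\geq m$ such that the kernel of any map between $U\cQ$-modules presented in degree $\leq m$ is presented in degree $\leq\varphi(m)$. It is finite when $U\cQ$ is degree-wise coherent. We write $\varphi^t$ for its $t$-fold iterate.

\begin{atheorem}\label{thm:A}
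Let $1\to\cN\to\cG\to\cQ\to1$ be a stability short exact sequence in which $\cG$ and $\cQ$ satisfy $\HH$. Let $A$ have polynomial degree $\leq r$ in ranks $>d$, with $r\geq0$. Choose integers $l\geq1$ and $k\geq 2l$ such that $\cG$ satisfies $\HH(k,k)$ and $\cQ$ satisfies $\HH(l,l)$, and put
\[c=\max(d,r),\qquad m_i=k(i+1)+c.\]
Then $H_i(\cN;A)$ is presented in degree at most
\begin{enumerate}[\rm(i)]
\item $\varphi^t(m_i)$ with $t=1+\lceil\log_2(i+1)\rceil$, if $U\cQ$ is degree-wise coherent;
\item $2m_i+1$, if $Q_n=\fS_n$, or more generally $Q_n=\Gamma\wr\fS_n$ for a group $\Gamma$;
\item $9m_i+4$, if $Q_n=\GL_n^U(\F_q)$ or $\Sp_{2n}(\F_q)$ and $A$ takes values in $\Q$-vector spaces.
\end{enumerate}
If $\cQ=\fS$ and $\cG$ satisfies $\HH(k,a)$ with $a\geq k\geq2$, one may instead use this $k$ and $c=\max(d,r+a-k)$.
\end{atheorem}

Here $\GL_n^U$ consists of the matrices with determinant in a subgroup $U$ of units. Suitable $k$ and $l$ always exist, so part (i) has exactly the hypotheses of Theorem~\ref{thm:MPP}. It gives a range polynomial in $i$ whenever $\varphi$ grows linearly. For trivial quotients we have $\varphi(m)=m$. Together with (ii) and (iii), this gives a linear range for every quotient whose coherence is recorded in \cite{MPP}, namely the trivial one and those treated by Church--Ellenberg \cite{CE}, Ramos \cite{Ra} and Miller--Wilson \cite{MW}.

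The factor $2$ in part (ii) cannot be replaced by a smaller constant.

\begin{atheorem}\label{thm:B}
For each $k\geq2$ there is a stability short exact sequence with $\cQ=\fS$ such that $\cG$ satisfies $\HH(k,k)$ and, for all $i\geq2$, the module $H_i(\cN;\Q)$ is not generated in degree $\leq2(k-1)(i-1)$.
\end{atheorem}

\subsection{Approximation by free complexes}

For congruence subgroups, Church--Miller--Nagpal--Reinhold \cite{CMNR} obtained a quadratic range from a spectral sequence like the one behind Theorem~\ref{thm:MPP}. Gan--Li \cite{GL} made that range linear by working with a chain complex of free $\FI$-modules, and Bahran \cite{Bah} sharpened their estimates. Their method applies when $\cG$ is symmetric and $\cQ=\fS$, because then $\cG\to\cQ$ has a section. In general, however, $U\cQ$ acts only on the homology of the groups $N_n$, and not on their chains. We get around this with the following theorem, which does not assume coherence.

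\begin{atheorem}\label{thm:C}
Let the sequence, $A$, $k$ and $c$ be as in Theorem~\ref{thm:A}. There are chain complexes $P^0,P^1,\dots$ of free $U\cQ$-modules, with $P^s_j$ zero for $j<s$ and generated in degree $\leq kj+c$ for all $j$, and a convergent spectral sequence of $U\cQ$-modules
\[E^1_{s,i}=H_i(P^s)\Longrightarrow H_i(\cN;A).\]
\end{atheorem}

It comes from the Adams tower \cite[Part III]{Ad} of the augmentation of the algebra $\bigoplus_nC_*(N_n)$. Our treatment of twisted chains as a cellular module follows Galatius--Kupers--Randal-Williams \cite[Section 19]{GKRW}; see Randal-Williams \cite{RW} for the relation between such cells and $\HH$. The observation that a spectral sequence converging \emph{to} the module of interest can give linear ranges is due to \cite{CMNR}.

\subsection{The role of coherence}

One would most like to drop coherence from Theorem~\ref{thm:MPP} for the quotients $\GL_n(\Z)$ and $\Sp_{2n}(\Z)$, which occur for Torelli groups. This is impossible, even for constant coefficients.

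\begin{atheorem}\label{thm:D}
Let $\cQ=\GL(\Z)$ or $\Sp(\Z)$. There is a stability short exact sequence $1\to\cN\to\cG\to\cQ\to1$, with $\cG$ and $\cQ$ symmetric and satisfying $\HH(8,8)$, such that the following holds. For every commutative ring $\Lambda$ which is not a $\Q$-algebra, $H_2(\cN;\Lambda)$ is not generated in finite degree. Moreover, $U\cQ$ is not degree-wise coherent over any such ring.
\end{atheorem}

The last assertion differs from the failure of noetherianity noted by Putman--Sam \cite{PS}, since coherence allows infinitely many generators in each degree. Known stability theorems for Torelli groups do use more than $\HH$. Miller--Patzt--Wilson \cite{MPW} use that $H_1$ is polynomial, and Gaifullin \cite{Gai} uses the complex of homologous curves.

\begin{remark}
We do not prove that linear growth of $\varphi$ alone gives a linear range. For $\cQ=\fS$ and fixed $k$, we locate the optimal slope only between $2k-2$ and $2k$. The groups in Theorem~\ref{thm:D} are not finitely generated, and that theorem makes no claim about $\Q$-algebras.
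\end{remark}

\subsection{Applications}\

\medskip\noindent\textbf{Pure braid groups:}

\begin{corollary}\label{cor:braid}
Let $A$ be a $U\Br$-module of polynomial degree $\leq r$ in ranks $>d$, with $r\geq0$. Then the $\FI$-module $H_i(\PBr;A)$ is presented in degree $\leq4i+2\max(d,r)+5$.
\end{corollary}

For the Burau representation this is $4i+7$, whereas \cite{MPP} gives $7\cdot2^{i-1}-1$ for $i>0$. No sublinear bound is possible, since the rank of $H_i(\PBr_n;\Z)$ grows like $n^{2i}$.

\medskip\noindent\textbf{Level subgroups:}

\begin{corollary}\label{cor:level}
Let $p$ be prime, and let $N_n$ be the kernel of $\Mod_{n,1}\to\Sp_{2n}(\F_p)$ or of $\Aut(F_n)\to\GL_n^{\pm1}(\F_p)$. If $A$ is a rational coefficient system of polynomial degree $\leq r$ in ranks $>d$, then the presentation degree of $H_i(\cN;A)$ is bounded by a linear function of $i$ and $\max(d,r)$.
\end{corollary}

For constant coefficients, Miller--Wilson \cite{MW} gave ranges of order $9^i$, and Putman \cite{Pu} determined the rational homology of the level mapping class groups in a quadratic range.

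\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tower} constructs the tower behind Theorem~\ref{thm:C}. Theorem~\ref{thm:A} and its corollaries are deduced in Section~\ref{sec:ranges}. Section~\ref{sec:examples} gives one construction of extensions which proves both Theorem~\ref{thm:B} and Theorem~\ref{thm:D}.

\section{Categorical and algebraic preliminaries}\label{sec:prelim}

In this section, we collect the definitions and results we need from \cite{Pa,MPP}.

\subsection{Stability categories and their modules}

A \emph{stability groupoid} $\cG$ is a strict monoidal groupoid whose objects are the nonnegative integers under addition and whose only morphisms are automorphisms. Its automorphism groups $G_n$ satisfy $G_0=1$, the maps $G_m\times G_n\to G_{m+n}$ are injective, and $(G_{l+m}\times1)\cap(1\times G_{m+n})=1\times G_m\times1$. A homomorphism is a strict monoidal functor which is the identity on objects. In a \emph{stability short exact sequence}, $\cG\to\cQ$ is a braided homomorphism of braided stability groupoids, and each $1\to N_n\to G_n\to Q_n\to1$ is exact.

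A $\cG$-module is a sequence of $\Z G_n$-modules. We call $n$ the rank or degree. These have the monoidal product
\[(X\cv Y)_n=\bigoplus_{a+b=n}\Ind_{G_a\times G_b}^{G_n}X_a\otimes Y_b,\]
for which the constant sequence $\uZ$ is a monoid. We regard $\Z G_m$ as a $\cG$-module concentrated in rank $m$.

Suppose $\cG$ is braided. The monoidal category $U\cG$ has morphism sets $U\cG(m,n)=G_n/G_{n-m}$ for $m\leq n$, and we write $\iota_n$ for the map $0\to n$. Functors from $U\cG$ to abelian groups are called \emph{$U\cG$-modules}. They are the same as left $\uZ$-modules, via the maps $\iota\oplus\mathrm{id}$, and the same as right $\uZ$-modules, via $\mathrm{id}\oplus\iota$; see \cite[Section 2.5]{MPP}. The representable module $\Z U\cG(m,-)$ corresponds to $\uZ\cv\Z G_m$ and to $\Z G_m\cv\uZ$ respectively.

A sum of representable modules is \emph{free}. A module is \emph{generated in degree $\leq m$} if it is a quotient of a free module with generators in ranks $\leq m$. It is \emph{presented in degree $\leq m$} if it is the cokernel of a map of two such free modules. The latter property is preserved by extensions, and by dividing out a submodule generated in degree $\leq m$.

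The category $U\cG$ is \emph{degree-wise coherent} if a submodule of a module presented in finite degree is presented in finite degree as soon as it is generated in finite degree. Applying this to the image and then to the kernel of a map shows that modules presented in finite degree are closed under kernels. In that case $\varphi(m)$ is finite, for otherwise a direct sum of maps would violate this closure.

\subsection{Central stability homology}

Let $D^\cG$ be the complex of free left $\uZ$-modules with $D^\cG_j=\Z U\cG(j,-)$ for $j\geq0$. Its differential is the alternating sum of precomposition with the $j$ maps $\mathrm{id}\oplus\iota_1\oplus\mathrm{id}\colon j-1\to j$. The \emph{central stability homology} of a $U\cG$-module $A$ is
\[\tH^\cG_{j-1}(A)=H_j(A\cv_\uZ D^\cG).\]
This agrees with the coend definition in \cite{MPP} via $a\otimes f\mapsto a\otimes(\mathrm{id}\oplus f)$. Since $A\cv_\uZ D_j^\cG=A\cv\Z G_j$, short exact sequences give long exact sequences. We have $\tH_{-1}^\cG(A)_n=\coker(\Ind_{G_{n-1}}^{G_n}A_{n-1}\to A_n)$. This vanishes for all $n>m$ exactly when $A$ is generated in degree $\leq m$.

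\begin{definition}
We say $\cG$ satisfies $\HH(k,a)$ if $\tH_i^\cG(\uZ)_n=0$ for $n>ki+a$, and that it satisfies $\HH$ if this holds for some $k$ and $a$.
\end{definition}

Thus $\HH(k,k)$ says that $H_j(D^\cG)_n=0$ for $n>kj$. As $H_0(D^\cG)$ is always $\Z$ concentrated in rank $0$, the condition $\HH(k,a)$ implies $\HH(k',k')$ for all $k'\geq\max(k,a)$. Both $\fS$ and the groupoid $\Br$ of braid groups satisfy $\HH(1,1)$ \cite[Section 2.3]{MPP}.

\subsection{Polynomial coefficients}

Let $\Sigma A=A(-\oplus1)$. A module has \emph{polynomial degree $\leq-1$ in ranks $>d$} if it vanishes in ranks $>d$. For $r\geq0$, it has \emph{polynomial degree $\leq r$ in ranks $>d$} if $A\to\Sigma A$ is injective in ranks $>d$ and its cokernel has polynomial degree $\leq r-1$ in ranks $>d-1$. We use polynomiality only through the following result.

\begin{theorem}[{\cite[Section 3.1]{MPP}}]\label{thm:poly}
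Suppose $\cG$ satisfies $\HH(k,a)$ with $k\geq2$, and $A$ has polynomial degree $\leq r$ in ranks $>d$. Then $\tH_i^\cG(A)_n=0$ for $n>\max(d+i+1,\,ki+a+r)$.
\end{theorem}

The next result is needed only for Theorem~\ref{thm:D}.

\begin{proposition}[{\cite[Proposition 8.4]{Pa}, \cite[Section 2.4]{MPP}}]\label{prop:ss}
Given a stability short exact sequence, suppose that each $\tH^\cG_i(A)$ vanishes in large ranks. There is a spectral sequence with $E^2_{p,q}=\tH^\cQ_p(H_q(\cN;A))$, for $p\geq-1$ and $q\geq0$, in which each $E^\infty_{p,q}$ vanishes in large ranks.
\end{proposition}

\section{Twisted chains and free complexes}\label{sec:tower}

In this section, we prove Theorem~\ref{thm:C}. Besides the stability short exact sequence, we fix a braided homomorphism of stability groupoids $\cB\to\cG$ such that each $B_n\to Q_n$ is onto. We assume that
\begin{equation}\label{eq:standing}
\cB\text{ satisfies }\HH(k,k),\qquad\cQ\text{ satisfies }\HH(l,l),\qquad k\geq2l.
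\end{equation}
Later $\cB$ will be $\cG$ or $\Br$. All chain complexes are nonnegatively graded, and $[j]$ denotes the shift up by $j$.

\subsection{The algebra of chains}

For a complex $X$ of $\cG$-modules, define a complex of $\cQ$-modules by
\[(\pi_\cG X)_n=\big(C_*(EG_n)\otimes X_n\big)_{N_n},\]
where $C_*(EG_n)$ is the normalized bar resolution. It computes $H_*(N_n;X_n)$, and it is a model for $\Z Q_n\otimes^{\mathbb L}_{\Z G_n}X_n$. The shuffle map and the block sums give an associative and unital product $\pi_\cG X\cv\pi_\cG Y\to\pi_\cG(X\cv Y)$. For a $\cG$-module $X$, multiplication by the $0$-chain $1\otimes1\in\pi_\cG(\Z G_j)$ gives a quasi-isomorphism
\begin{equation}\label{eq:shapiro}
\pi_\cG X\cv\Z Q_j\longrightarrow\pi_\cG(X\cv\Z G_j).
\end{equation}
Indeed, by Shapiro's lemma both sides compute $\Z Q_n\otimes^{\mathbb L}_{\Z G_{n-j}}X_{n-j}$ in rank $n$. We define $\pi_\cB$ and $\pi_\cQ$ in the same way, using the kernels of $\cB\to\cQ$ and of the identity of $\cQ$.

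Let $R=\pi_\cB\uZ$. This is a differential graded algebra in $\cQ$-modules with $H_0(R)=\uZ$. By an $R$-module we mean a differential graded right module. The homology groups of an $R$-module are therefore $U\cQ$-modules, and all the long exact sequences below consist of $U\cQ$-modules. For a $U\cG$-module $A$, the map $R\to\pi_\cG\uZ$ makes $\pi_\cG A$ an $R$-module whose homology is $H_*(\cN;A)$.

We extend central stability chains to $R$-modules using the two-sided bar construction:
\[T(M)=B(M,R,\pi_\cB D^\cB).\]
Both $R$ and $\pi_\cB D^\cB$ consist of free abelian groups. Hence $T$ preserves short exact sequences and quasi-isomorphisms. It commutes with sums, increasing unions, shifts and $\Z Q_m\cv-$. If the homology of $M$ vanishes below degree $j$, then so does that of $TM$, and
\begin{equation}\label{eq:bottom}
H_j(TM)\cong H_j(M)\cv_\uZ H_0(\pi_\cB D^\cB)\cong\tH^\cQ_{-1}(H_j(M)).
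\end{equation}
The second isomorphism holds because $H_0(\pi_\cB D^\cB)$ is $\Z$ concentrated in rank $0$.

\begin{lemma}\label{lem:T}
For each $U\cG$-module $A$, there is a quasi-isomorphism $T(\pi_\cG A)\to\pi_\cG(A\cv_\uZ D^\cG)$.
\end{lemma}

\begin{proof}
The monoidal functor $U\cB\to U\cG$ induces a chain map $\pi_\cB D^\cB\to\pi_\cG D^\cG$, linear for the left action of $R$. Combining it with the product gives
\[T(\pi_\cG A)\longrightarrow\pi_\cG A\cv_R\pi_\cB D^\cB\longrightarrow\pi_\cG(A\cv_\uZ D^\cG).\]
Filtering by homological degree in $D^\cB$ and $D^\cG$, it is enough to treat one term $D_j$ at a time. By \eqref{eq:shapiro} for $\cB$, the map $R\cv\Z Q_j\to\pi_\cB D_j^\cB$ is a quasi-isomorphism of left $R$-modules, both free over $\Z$. It identifies $B(\pi_\cG A,R,\pi_\cB D_j^\cB)$ with $\pi_\cG A\cv\Z Q_j$ up to quasi-isomorphism. Our map then becomes \eqref{eq:shapiro} for $X=A$.
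\end{proof}

The lemma also applies with $\cB$ or $\cQ$ in place of $\cG$. Since $\pi_\cQ\uZ\to\uZ$ is a quasi-isomorphism, we get
\begin{equation}\label{eq:TR}
T(R)\simeq\pi_\cB D^\cB\qquad\text{and}\qquad T(\uZ)\simeq D^\cQ.
\end{equation}

\subsection{Cell structures}

\begin{definition}
An $R$-module $M$ is \emph{$c$-bounded} if $H_j(TM)_n=0$ whenever $n>kj+c$. A \emph{cell} of rank $m$ and dimension $j$ is a copy of $\Z Q_m\cv R[j]$. A \emph{cell module} is obtained from $0$ by attaching cells along cycles, in order of increasing dimension.
\end{definition}

Let $I$ be the kernel of the augmentation $R\to\uZ$. It is a two-sided ideal with $H_0(I)=0$.

\begin{lemma}\label{lem:I}
The $R$-modules $R$ and $I$ are $0$-bounded.
\end{lemma}

\begin{proof}
For $R$, combine \eqref{eq:standing}, \eqref{eq:TR} and the hyperhomology spectral sequence. For $I$, we have $H_0(TI)=0$ by \eqref{eq:bottom}. For $j\geq1$, use the exact sequence
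\[H_{j+1}(D^\cQ)\longrightarrow H_j(TI)\longrightarrow H_j(TR).\]
The right term vanishes in ranks $>kj$. The left term vanishes in ranks $>l(j+1)$, and $l(j+1)\leq2lj\leq kj$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $M$ be $c$-bounded, with $H_j(M)=0$ for $j<s$. There is a quasi-isomorphism $F\to M$ from a cell module in which every cell has dimension $j\geq s$ and rank $\leq kj+c$.
\end{lemma}

\begin{proof}
Start with $F'=0$ and $j=s$. Suppose we have built $F'\to M$ from such cells of dimension $<j$, and that its cone $C$ has no homology below degree $j$. Each cell of $F'$ is $c$-bounded by Lemma~\ref{lem:I}. Hence $F'$ is $c$-bounded, and so is $C$. By \eqref{eq:bottom}, $H_j(C)$ is generated in degree $\leq kj+c$.

Represent each generator by a $(j-1)$-cycle $z$ of $F'$ together with a $j$-chain $y$ of $M$ bounding the image of $z$. Attach a cell along $z$ and send its generator to $y$. The new cone is the cone of a map from a sum of $j$-dimensional cells to $C$ which is onto on $H_j$. It therefore has no homology below degree $j+1$. Continue, and let $F$ be the union.
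\end{proof}

\subsection{The tower}

The following is the precise form of Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:tower}
Assume \eqref{eq:standing}, and let $A$ be a $U\cG$-module with $\tH^\cG_{j-1}(A)_n=0$ for all $j\geq0$ and $n>kj+c$. There are maps of $R$-modules $\cdots\to F^2\to F^1\to F^0$ such that:
\begin{enumerate}[\rm(a)]
\item $H_i(F^0)\cong H_i(\cN;A)$ for all $i$;
\item $H_j(F^s)=0$ for $j<s$;
\item $\cone(F^{s+1}\to F^s)$ is quasi-isomorphic, as an $R$-module, to a complex $P^s$ of free $U\cQ$-modules, with $P^s_j$ zero for $j<s$ and generated in degree $\leq kj+c$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $M^0=\pi_\cG A$ is $c$-bounded, by Lemma~\ref{lem:T} and the hyperhomology spectral sequence. Suppose $M^s$ is $c$-bounded and has no homology below degree $s$. Choose $F^s\to M^s$ by Lemma~\ref{lem:cells}, and set
\[M^{s+1}=F^s\cv_RI,\qquad P^s=F^s\cv_R\uZ.\]
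As $F^s$ is free after forgetting the differential, the sequence $0\to M^{s+1}\to F^s\to P^s\to0$ is exact. The complex $P^s$ consists of free right $\uZ$-modules, with one generator for each cell of $F^s$.

The cells also give an exhaustive filtration of $M^{s+1}$. Its quotients are sums of modules $\Z Q_m\cv I[j]$ with $j\geq s$ and $m\leq kj+c$. These are $c$-bounded by Lemma~\ref{lem:I}, and they have no homology below degree $s+1$ because $H_0(I)=0$. The same then holds for $M^{s+1}$, so the construction continues. The required maps are the composites $F^{s+1}\to M^{s+1}\subset F^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For the first choice of constants in Theorem~\ref{thm:A}, take $\cB=\cG$. For the second, take $\cB=\Br$. This is the free braided monoidal groupoid on one object, so it maps to $\cG$ over $\fS$, and \eqref{eq:standing} holds with $l=1$. In both cases Theorem~\ref{thm:poly} verifies the hypothesis of Theorem~\ref{thm:tower} on $A$. The exact couple of the tower gives the spectral sequence, which converges by (b).
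\end{proof}

\section{Stable ranges with polynomial coefficients}\label{sec:ranges}

In this section, we prove Theorem~\ref{thm:A} from the tower just constructed. Fix $i$. The modules $P^s_j$ with $j\leq i+1$ are free and generated in degree $\leq m_i$. Let $Z^s_j\subset P^s_j$ denote the cycles.

\subsection{Via coherence}

Call an $R$-module $M$ \emph{$m$-small} if $H_j(M)$ is presented in degree $\leq m$ for $j\leq i$, and $H_{i+1}(M)$ is generated in degree $\leq m$.

\begin{lemma}\label{lem:small}
If $M'\to M\to M''$ is a cofiber sequence of $R$-modules and $M'$ and $M''$ are $m$-small, then $M$ is $\varphi(m)$-small.
\end{lemma}

\begin{proof}
The module $H_j(M)$ is an extension of
\[\ker\big(H_j(M'')\to H_{j-1}(M')\big)\quad\text{by}\quad\coker\big(H_{j+1}(M'')\to H_j(M')\big).\]
For $j\leq i$, these are presented in degrees $\leq\varphi(m)$ and $\leq m$ respectively. For $j=i+1$, the cokernel is generated in degree $\leq m$. To treat the kernel, choose a free cover $P\to H_{i+1}(M'')$ generated in degree $\leq m$. The kernel is a quotient of $\ker(P\to H_i(M'))$, so it is generated in degree $\leq\varphi(m)$.
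\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
For $j\leq i+1$, the module $Z_j^s$ is presented in degree $\leq\varphi(m_i)$. Hence each $P^s$ is $\varphi(m_i)$-small. Write $F^{a,b}=\cone(F^b\to F^a)$. For $a<b<e$ there is a cofiber sequence $F^{b,e}\to F^{a,e}\to F^{a,b}$. Taking $b$ to be the midpoint, Lemma~\ref{lem:small} and induction on $u$ show that $F^{a,a+2^u}$ is $\varphi^{u+1}(m_i)$-small for all $a$. If $2^u\geq i+1$, then $H_i(F^{0,2^u})\cong H_i(\cN;A)$ by parts (a) and (b) of Theorem~\ref{thm:tower}.
\end{proof}

\subsection{Via closed classes of modules}

Call a class of $U\cQ$-modules \emph{closed} if it is closed under extensions, and under kernels and cokernels of maps between its members.

\begin{proposition}\label{prop:closed}
If a closed class $\cC$ contains the free modules generated in degree $\leq m_i$, then it contains $H_i(\cN;A)$. If $A$ is rational, it suffices that $\cC$ contain the rationalizations of these free modules.
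\end{proposition}

\begin{proof}
The class $\cC$ contains $Z^s_j$ for $j\leq i+1$ and $H_j(P^s)$ for $j\leq i$. We show by downward induction on $s$ that it contains $H_j(F^s)$ for all $j\leq i$. For $s>i$ these modules are zero. The inductive step follows from the exact sequence
\[Z^s_{j+1}\to H_j(F^{s+1})\to H_j(F^s)\to H_j(P^s)\to H_{j-1}(F^{s+1}).\]
For the last assertion, tensor the tower with $\Q$.
\end{proof}

For an $\FI$-module $M$ presented in finite degree, let $\delta(M)$ and $h(M)$ be its stable degree and local degree in the sense of \cite{CMNR}. Let $t_j(M)$ be the top rank in which its $j$th $\FI$-homology is nonzero. Such modules form a closed class, and $M$ is presented in degree $\leq\max(t_0(M),t_1(M))$ \cite{CE}. We need three further facts.
\begin{enumerate}[(1)]
\item A free module generated in degree $\leq m$ has $\delta\leq m$ and $h=-1$.
\item The stable degree does not increase on passing to subquotients. Upper bounds on $\delta$ and on $h$ are preserved by extensions. The kernel and cokernel of a map $M\to M'$ have $h\leq\max(2\delta(M)-2,h(M),h(M'))$. See \cite[Propositions 3.2 and 3.3]{CMNR}.
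\item If $m\geq1$, $\delta(M)\leq m$ and $h(M)\leq2m-2$, then $M$ has regularity $\leq2m$. In particular $t_1(M)\leq2m+1$. This is a case of \cite[Theorem A]{Bah}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Put $m=m_i$, and first let $\cQ=\fS$. By (1) and (2), Proposition~\ref{prop:closed} applies to the class of modules presented in finite degree with $\delta\leq m$ and $h\leq2m-2$. So $M=H_i(\cN;A)$ lies in this class, and $t_1(M)\leq2m+1$ by (3).

If $t_0(M)>t_1(M)$, divide $M$ by the submodule generated in ranks $<t_0(M)$. The quotient has vanishing first $\FI$-homology, so it is induced from rank $t_0(M)$ and has stable degree $t_0(M)$. Thus $t_0(M)\leq m$ in this case. In either case $M$ is presented in degree $\leq2m+1$.

For $Q_n=\Gamma\wr\fS_n$, restriction to $\FI$ is exact and takes free modules to free modules with generators in the same ranks. So the restriction of $M$ lies in the class above. Over both categories, being presented in degree $\leq e$ means that each $M_n$ is the colimit of the values of $M$ on the subsets of $\{1,\dots,n\}$ of size $\leq e$. The same bound follows.
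\end{proof}

Now let $\cQ=\GL^U(\F_q)$ or $\Sp(\F_q)$, and work over $\Q$. Following \cite[Section 2.2]{MW}, a module $M$ has \emph{weight $\leq m$} if each $M_n$ is a subquotient of the rank $n$ part of a free module generated in degree $\leq m$. It has \emph{stability degree $\leq s$} if
\[(M_n)_{Q_{n-a}}\longrightarrow(M_{n+1})_{Q_{n+1-a}}\]
is an isomorphism for all $a\geq0$ and $n\geq s+a$. It is shown there that free modules generated in degree $\leq m$ have stability degree $\leq2m+1$. It is also shown that, if $M$ has weight $\leq m$, every nonzero subquotient of $M_n$ has nonzero $Q_{n-m}$-coinvariants.

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Let $\cC_m$ consist of the rational modules of weight $\leq m$ and stability degree $\leq2m+1$. By Maschke's theorem and the five lemma it is closed. Proposition~\ref{prop:closed} gives $H_i(\cN;A)\in\cC_{m_i}$.

Let $M\in\cC_m$. Taking $a=m$ shows that $\tH_{-1}^\cQ(M)_{n+1}$ has zero $Q_{n+1-m}$-coinvariants for $n\geq3m+1$. So $M$ is generated in degree $\leq3m+1$. The kernel of a free cover generated in that degree lies in $\cC_{3m+1}$, and is therefore generated in degree $\leq9m+4$.
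\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollaries~\ref{cor:braid} and~\ref{cor:level}]
For the first, apply Theorem~\ref{thm:A}(ii) to $1\to\PBr\to\Br\to\fS\to1$ with $k=2$ and $l=1$. For the second, the four groupoids involved satisfy $\HH$ (see \cite{RWW,MPW,MW}), so Theorem~\ref{thm:A}(iii) applies.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we prove Theorems~\ref{thm:B} and~\ref{thm:D}. Throughout, $\cQ$ is $\fS$, $\Sp(\Z)$ or $\GL(\Z)$, and we use the following models for $U\cQ$. An object $V$ of degree $n$ is respectively a set of size $n$, a unimodular symplectic lattice of rank $2n$, or such a lattice with a splitting $V^+\oplus V^-$ into Lagrangians. Morphisms are injections preserving the structure. Every subobject $C\subset V$ has a complement $C^\perp$; for sets, orthogonal means disjoint.

The group $D^\cQ_j(V)$ has as a basis the $j$-tuples $\sigma$ of pairwise orthogonal morphisms from the object of degree $1$ to $V$. We write $\sigma^\perp$ for the complement of their images.

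\subsection{Constructing stability short exact sequences}\label{sec:construction}

Suppose we are given the following data.
\begin{itemize}
\item Functors $X$ and $Y$ from $U\cQ$ to sets, taking all morphisms to injections. We require $X(0)=\emptyset$ and $X(C\oplus C')\cap X(C'\oplus C'')=X(C')$ inside $X(C\oplus C'\oplus C'')$, and likewise for $Y$.
\item A graph with vertex set $X(V)$ for each $V$, such that morphisms induce inclusions of full subgraphs, and each vertex in $X(C)$ is adjacent to each vertex in $X(C^\perp)$.
\item A natural bilinear map $\beta\colon\Z[X]\times\Z[X]\to\Z[Y]$. For $x\in X(V)$ and $x'\in X(C)$, we require that $\beta(x,x')$ lie in $\Z[Y(C)]$, and that it vanish if $x\in X(C^\perp)$.
\end{itemize}
Let $\Gamma(V)$ be the right-angled Artin group on the graph $X(V)$, and let $g\mapsto\bar g\in\Z[X(V)]$ be its abelianization. Let $N(V)$ be the set $\Gamma(V)\times\Z[Y(V)]$ with the product
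\[(g,z)(g',z')=\big(gg',\,z+z'+\beta(\bar g,\bar g')\big),\]
and let $G(V)=N(V)\rtimes\Aut(V)$.

The subgroups $N(C)$ and $N(C^\perp)$ commute, and $\Aut(C^\perp)$ acts trivially on $N(C)$. This defines block sums on the groups $G(V)$, and the symmetry of $\cQ$ is a symmetry for them. Subgroups of a right-angled Artin group on full subgraphs intersect as the subgraphs do, which gives the axioms of a stability groupoid. We obtain a split stability short exact sequence with quotient $\cQ$.

For a finite set $b\subset(X\sqcup Y)(V)$, let $D(V,b)\subset D^\cQ(V)$ be the subcomplex spanned by the tuples $\sigma$ with $b\subset(X\sqcup Y)(\sigma^\perp)$.

\begin{lemma}\label{lem:H3}
Suppose $H_j(D(V,b))=0$ whenever $V$ has degree $>k(j+|b|)$. Then $\cG$ satisfies $\HH(k,k)$.
\end{lemma}

\begin{proof}
A morphism $j\to V$ in $U\cG$ is a morphism $\sigma$ of $U\cQ$ followed by an element of $N(V)$, well defined modulo $N(\sigma^\perp)$. So
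\[D_j^\cG(V)=\bigoplus_\sigma\Z[N(V)/N(\sigma^\perp)],\]
and the face maps are the projections of cosets. The condition on $\beta$ gives
\[(g,z)N(C)=g\Gamma(C)\times\big(z+\Z[Y(C)]\big).\]
Hence the complex does not change if $N(V)$ is replaced by the direct product $\Gamma'(V)=\Gamma(V)\times\Z[Y(V)]$. This is a right-angled Artin group with vertex set $(X\sqcup Y)(V)$.

The Salvetti complex \cite{CD} gives a free resolution of $\Z$ over $\Gamma'(V)$, with one generator in degree $|b|$ for each finite clique $b$. The cliques in $(X\sqcup Y)(C)$ span a subcomplex resolving $\Z[\Gamma'(V)/\Gamma'(C)]$. Substituting these subcomplexes gives a double complex quasi-isomorphic to $D^\cG(V)$. Filtered by $|b|$, its quotients are sums of complexes $D(V,b)[|b|]$. These have no homology in degree $j$ when $V$ has degree $>kj$.
\end{proof}

\subsection{A lower bound for symmetric groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
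For a finite set $V$, let $X(V)$ consist of symbols $t_v$ and $x_{v,S,u}$. Here $v\in V$, the subset $S\subset V\setminus v$ has size $k-1$, and $u$ is a positive integer, called the color. Let $Y(V)$ consist of symbols $y_{v,S',u}$ defined in the same way with $|S'|=k-2$. Distinct vertices are adjacent unless they are $x_{v,S,u}$ and $x_{v,S'',u'}$ with the same $v$ and with $S\cap S''\neq\emptyset$. Put
\[\beta(t_v,x_{v,S,u})=\sum_{e\in S}y_{v,S\setminus e,u},\]
and let $\beta$ vanish on all other pairs of vertices.

Each symbol involves at most $k$ points. So $D(V,b)$ is the complex of injective words on at least $|V|-k|b|$ letters. By Farmer's theorem \cite{Fa}, which is $\HH(1,1)$ for $\fS$, its $H_j$ vanishes if $|V|-k|b|>j$. Lemma~\ref{lem:H3} gives $\HH(k,k)$.

We have $N(V)=\prod_{v\in V}K(V\setminus v)$, where the factor indexed by $v$ is generated by the symbols with first index $v$. From now on we drop that index. Then $K=K_0\rtimes\langle t\rangle$, where $K_0$ is the right-angled Artin group on the $x$'s and $y$'s. Put $q=i-1\geq1$. The projections to the factors and the Wang sequence give a surjection of $\FI$-modules
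\[H_i(N(V);\Q)\longrightarrow\bigoplus_{v\in V}H_q(K_0(V\setminus v);\Q)^{\langle t\rangle}.\]

The group $H_q(K_0;\Q)$ is the span of the cliques in $\bigwedge^qH_1(K_0;\Q)$. On it $t$ acts as $\exp(\partial)$, where $\partial$ is the derivation with $\partial x_{S,u}=\sum_{e\in S}y_{S\setminus e,u}$ and $\partial y_{S',u}=0$. So the invariants are $\ker\partial$. This kernel is graded by the number of $y$'s and by the number of occurrences of each color. Let $L'$ be the summand with no $y$'s in which each of the colors $1,\dots,q$ occurs once. It consists of the combinations of tuples $(S_1,\dots,S_q)$ of disjoint $(k-1)$-sets which are killed by $\partial_1,\dots,\partial_q$, where $\partial_u$ sums over the ways to delete a point of $S_u$.

Let $w=(k-1)q$. For a finite set $W$, let $L(W)$ be the kernel of the analogous deletion map $\Q\binom Ww\to\Q\binom W{w-1}$. Taking unions defines a map $L'\to L$, and summing over ordered partitions into $(k-1)$-sets defines a map $L\to L'$. The composite on $L$ is a nonzero scalar, so $L'\to L$ is onto. The deletion map has full rank \cite{Got}, so $L(W)\neq0$ exactly when $|W|\geq2w$. Thus $H_i(\cN;\Q)$ has the nonzero quotient $V\mapsto\bigoplus_vL(V\setminus v)$, which vanishes in degrees $\leq2w$.
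\end{proof}

\subsection{General linear and symplectic groups over the integers}

Now let $\cQ=\GL(\Z)$ or $\Sp(\Z)$. For a finite set $S$ of vectors in $V$, let $D(S)\subset D^\cQ(V)$ be spanned by the tuples orthogonal to $S$. The next proof adapts an argument of Galatius--Randal-Williams \cite[Section 3]{GRW}.

\begin{lemma}\label{lem:conn}
If $V$ has degree $n>2|S|+8j$, then $H_j(D(S))=0$. In particular, $\cQ$ satisfies $\HH(8,8)$.
\end{lemma}

\begin{proof}
For $\Sp$, every vector lies in a subobject of degree $1$. For $\GL$, this is true of every vector in $V^+$ or $V^-$. Projecting to the complement and repeating, we see that $S$ lies in a subobject of degree $\leq2|S|$. So there is a morphism $h\colon1\to V$ orthogonal to $S$. This settles the case $j=0$, and we continue by induction on $j$, for all $S$ at once. Orthogonality to $h$ amounts to orthogonality to two vectors. We write $S\cup h$ for the enlarged set, and use the same notation for tuples.

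Let $E$ have as a basis the pairs of tuples $(\sigma,\tau)$ such that the concatenation $\sigma\tau$ lies in $D(S)$ and $\tau$ is orthogonal to $h$. Grade $E$ by total length. Its differential deletes entries, with signs given by their positions in $\sigma\tau$. Concatenation is a chain map $E\to D(S)$ with the section $\sigma\mapsto(\sigma,\emptyset)$.

Filter $E$ by the length $p$ of $\sigma$. The bottom stage is $D(S\cup h)$. For $p\geq1$, the $p$th quotient is a sum of complexes $D(S\cup h\cup\sigma)[p]$. By induction these have no homology in degree $j$, because
\[2\big(|S|+2p+2\big)+8(j-p)\leq2|S|+8j.\]
Hence $H_j(D(S\cup h))\to H_j(E)\to H_j(D(S))$ is onto. It is also zero, since $\tau\mapsto h\tau$ is a null-homotopy.
\end{proof}

Next we exhibit kernels which need generators in arbitrarily high degree. For a prime $p$ and an integer $t\geq1$, put $q_j=p^{tj}$ for $1\leq j\leq t$, so that $q_{j+1}\geq tq_j$. Define a map of $U\cQ$-modules
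\[f_{p,t}\colon\Z[V\times V]\longrightarrow\Z[V]^{\oplus t},\qquad[u,v]\longmapsto\big([u+q_1v],\dots,[u+q_tv]\big).\]

\begin{lemma}\label{lem:series}
Let $\Phi(x,y)$ be a formal power series over a field, in variables $x=(x_1,\dots,x_e)$ and $y=(y_1,\dots,y_e)$. Write $x^q=(x_1^q,\dots,x_e^q)$. If $\Phi(x,x^{q_j})=0$ for $1\leq j\leq t$, then $\Phi(0,y)$ has no terms of degree $<t$.
\end{lemma}

\begin{proof}
Suppose $\Phi(0,y)$ has a term of degree $\leq t-1$. Fix $j$, and give the monomial $x^\alpha y^\gamma$ the weight $|\alpha|+q_j|\gamma|$. The least weight of a monomial of $\Phi$ is at most $(t-1)q_j$. Among the monomials of least weight choose one with $|\alpha|$ maximal, and put $a_j=|\alpha|$ and $b_j=|\gamma|$.

If $a_j<q_j$, then on the monomials of least weight the exponent $\alpha+q_j\gamma$ determines $(\alpha,\gamma)$. They could then not cancel in $\Phi(x,x^{q_j})$. Therefore
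\[q_j\leq a_j\leq(t-1)q_j\qquad\text{and}\qquad0\leq b_j\leq t-2.\]
The first inequalities show that $a_1,\dots,a_t$ are distinct. But $a_j$ is the least $x$-degree of a monomial of $\Phi$ with $y$-degree $b_j$, so $b_j$ determines $a_j$. Thus $b_1,\dots,b_t$ are distinct elements of $\{0,\dots,t-2\}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\Lambda$ be a commutative ring in which $p$ is not a unit. If $\ker(f_{p,t}\otimes\Lambda)$ is generated in degree $\leq m$, then $2(p-1)m\geq t$.
\end{proposition}

\begin{proof}
Choose a residue field $\F$ of $\Lambda$ of characteristic $p$, and let $J\subset\F[V]$ be the augmentation ideal. A basis of the lattice $V$ embeds $\F[V\times V]$ in $\F[[x,y]]$, by sending $[u,v]$ to $\prod_a(1+x_a)^{u_a}(1+y_a)^{v_a}$. The $j$th component of $f_{p,t}$ becomes the substitution
\[y_a\longmapsto(1+x_a)^{q_j}-1=x_a^{q_j},\]
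and the natural map $[u,v]\mapsto[v]$ becomes the substitution $x=0$. By Lemma~\ref{lem:series}, the latter sends $\ker(f_{p,t}\otimes\Lambda)$ into $J^t$. We obtain a map of $U\cQ$-modules
\[\ker(f_{p,t}\otimes\Lambda)\longrightarrow J^t/J^{t+1}=\operatorname{Sym}^t(V\otimes\F)\longrightarrow\overline S{}^t(V).\]
Here $\overline S{}^t(V)$ is the degree $t$ part of the symmetric algebra modulo the $p$th powers of vectors. It vanishes when $V$ has degree $n$ with $2(p-1)n<t$.

It remains to see that this map is nonzero. If $2n\geq t$, the element
\[\prod_{j=1}^t\big((1+y_j)-(1+x_j)^{q_j}\big)\in\Z[V\times V]\]
lies in the kernel of $f_{p,t}$, because the $j$th component kills the $j$th factor. It maps to $y_1\cdots y_t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $X_1(V)$ be the disjoint union over all $(p,t)$ of a copy of $(V\times V)\setminus0$. Let $Y(V)$ be the disjoint union over all $(p,t)$ of $t$ copies of $V\setminus0$. Setting the symbols $[0]$ to zero, the maps $f_{p,t}$ induce
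\[f\colon\Z[X_1]\longrightarrow\Z[Y].\]
Each $f_{p,t}$ is the direct sum of its restriction to the augmentation ideals and the split injection $\Z[0]\to\Z[0]^{\oplus t}$. So $K=\ker(f\otimes\Lambda)$ is the sum of the modules $\ker(f_{p,t}\otimes\Lambda)$. Some prime is not a unit in $\Lambda$, so by Proposition~\ref{prop:kernel} the module $K$ is not generated in finite degree.

Apply Section~\ref{sec:construction} with $X=\{a_\xi,b_\xi:\xi\in X_1\}$ and the complete graph. Put $\beta(a_\xi,b_\xi)=f(\xi)$, and let $\beta$ vanish on all other pairs of vertices. Every element of $X\sqcup Y$ involves at most two vectors, so $D(V,b)=D(S)$ with $|S|\leq2|b|$. By Lemmas~\ref{lem:conn} and~\ref{lem:H3}, $\cG$ satisfies $\HH(8,8)$. The commutator subgroup of $N(V)$ is the image of $f$, so
\[H_1(\cN;\Lambda)\cong\Lambda[X]\oplus C,\qquad\text{where }C=\coker(f\otimes\Lambda).\]

Consider the exact sequence $0\to K\to\Lambda[X_1]\to\Lambda[Y]\to C\to0$. The central stability complexes of the middle terms are sums of complexes $D(S)\otimes\Lambda$ with $|S|\leq2$. By Lemma~\ref{lem:conn}, their homology in any fixed degree vanishes for large $n$. Hence $\tH_1^\cQ(C)_n\cong\tH_{-1}^\cQ(K)_n$ for large $n$, and this group is nonzero for infinitely many $n$.

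Now use Proposition~\ref{prop:ss} with constant coefficients $\Lambda$. In large ranks, both $E^2_{3,0}=\tH_3^\cQ(\Lambda)$ and $E^\infty_{1,1}$ vanish. So in large ranks
\[d^2\colon\tH_1^\cQ(H_1(\cN;\Lambda))\longrightarrow\tH_{-1}^\cQ(H_2(\cN;\Lambda))\]
is injective. Its target is therefore nonzero in infinitely many ranks, and $H_2(\cN;\Lambda)$ is not generated in finite degree.

Finally, $\Lambda[X_1]$ and $\Lambda[Y]$ are presented in finite degree, since their $\tH_{-1}^\cQ$ and $\tH_0^\cQ$ vanish in large ranks. The kernel $K$ of a map between them is not, so $U\cQ$ is not degree-wise coherent over $\Lambda$.
\end{proof}

\end{document}
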